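\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}_c}
\newcommand{\fT}{\mathfrak{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp uniqueness theorems]{Sharp uniqueness theorems for higher-rank graphs and \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
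We determine exactly which cycline generators have to be tested in order to know that a representation of the $C^*$-algebra of a finitely aligned $k$-graph is injective, and we show that it is enough to test the centres of the vertex corners. Both results come from a necessary and sufficient condition for an open subgroupoid to detect ideals, which allows an arbitrary twist. For a general second countable \'etale groupoid, we show that the interior of the isotropy in the known uniqueness theorems can be replaced by an open bundle of groups that are amenable off a meagre set. The meagre set cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

A subalgebra $B$ of a $C^*$-algebra $A$ \emph{detects ideals} if every nonzero ideal of $A$ meets $B$ nontrivially. Equivalently, every $*$-homomorphism that is injective on $B$ is injective. Kumjian and Pask \cite{KP} showed that the diagonal $\mathscr D$ detects ideals in the $C^*$-algebra of an aperiodic $k$-graph. Szyma\'nski \cite{Szy} treated periodic $1$-graphs by adding a spectral condition for each cycle without entry. Brown, Nagy and Reznikoff \cite[Theorem~7.10]{BNR} proved that the cycline subalgebra $\mathscr M$ detects ideals for every row-finite $k$-graph with no sources, and Starling \cite[Theorem~5.1]{Sta} has extended this to finitely aligned $k$-graphs.

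For \'etale groupoids the part of $\mathscr M$ is played by the $C^*$-algebra of the interior of the isotropy. The corresponding theorem is due to Brown, Nagy, Reznikoff, Sims and Williams \cite{BNRSW}. It was extended to twists by Armstrong \cite{Arm}, to non-Hausdorff groupoids by Christensen and Neshveyev \cite{CN}, and to families of open subgroupoids by Eagle, Goerke and Laca \cite{EGL}. These uniqueness theorems ask the subgroupoid to contain whole isotropy groups, which is sufficient but not necessary. In this paper we ask how much of the isotropy is really needed.

For $k$-graphs we give a complete answer, with or without a twist. We work with any groupoid carrying a degree map into an abelian group that is injective on the interior of the isotropy over each unit. The twist determines a \emph{central subgroupoid} $\cZ$, and Theorem~\ref{thm:iff} characterizes in terms of $\cZ$ all the open subgroupoids that detect ideals. Among the normal ones, $\cZ$ is the smallest up to a nowhere dense set. For an untwisted finitely aligned $k$-graph $\Lambda$ this gives our main result, Theorem~\ref{thm:main}. It lists the sets of cycline generators that detect ideals together with $\mathscr D$. It also shows that a representation is injective as soon as it is injective on the centre of every corner $P_vC^*(\Lambda)P_v$. In fact one only has to compute, at certain vertices, the joint spectrum of at most $k$ explicit commuting unitaries from $\mathscr M$.

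For an arbitrary second countable \'etale groupoid, we show that only amenable subgroups of the isotropy are needed. There is an open group bundle that detects ideals for every twist, and whose generic fibre is a point stabilizer for the action of the isotropy group on its Furstenberg boundary (Theorem~\ref{thm:amenable}). In particular, every discrete group $\Gamma$ has an amenable subgroup whose $C^*$-algebra detects ideals in $C^*_r(\Gamma)$. Unlike the interior of the isotropy, our bundle is generically trivial whenever the diagonal already detects ideals in the untwisted algebra (Proposition~\ref{prop:diag}). One would like all its fibres to be amenable, but Example~\ref{ex:free} shows that this is impossible. Without a degree map we do not obtain a characterization of all the detecting subgroupoids.

As in \cite{BNR}, we extend states that lie over a comeagre set of regular points, and our description of such states follows \cite{CN}. Here the extensions are not unique, so we have to choose a good one. We do this either by contracting a measure on a boundary or by minimizing a strictly convex function. The boundary technique is that of \cite{KK,BKKO}. Boundary stabilizers are used in \cite{BBLS} to describe the maximal ideals of $C^*_r(\Gamma)$. The idea of using them in each isotropy group comes from Boldrini's work on simplicity \cite{Bol}. Detection by the diagonal itself is studied in \cite{KKLRU}, and for twisted minimal $k$-graph and Deaconu--Renault groupoids in \cite{KPS2,ABS}. The invariant sections that define $\cZ$ are analogues of the invariant unitaries in \cite{OP,GU}. Central unitaries associated with periods appear in \cite{DY,aHLRS}, an injectivity criterion for periodic single-vertex $2$-graphs is given in \cite[Theorem~5.4]{GLR}, and our stable vertices are modelled on the set $H_{\Per}$ of \cite{CKSS}.

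\section{Preliminaries}

We use three facts about Polish spaces \cite[8.38, 15.2, 21.6]{Kec}. A Baire measurable map into a second countable space has a continuous restriction to some comeagre set. An injective Borel map on a Borel set has a Borel inverse. Analytic sets have the Baire property.

\subsection{Groupoid $C^*$-algebras}
Throughout, $G$ is a second countable \'etale groupoid whose unit space $X$ is locally compact and Hausdorff. We do not assume that $G$ is Hausdorff. We write $G_x=s^{-1}(x)$, $G^x_x$ for the isotropy group at $x$, and $I$ for the interior of the isotropy. The group bundle $I$ is invariant under conjugation. The \emph{saturation} of $S\subset X$ is $[S]=r(s^{-1}(S))$. Since countably many open bisections cover $G$, the map $s$ and saturation preserve meagre sets, and every comeagre subset of $X$ contains an invariant dense $G_\delta$.

A \emph{twist} is a Fell line bundle $\cL$ over $G$. For an open subgroupoid $H$, let $\Cc(H)$ be the span of the sections in $C_c(U;\cL)$, extended by zero, where $U\subset H$ is an open bisection. The convolution algebra $\Cc(G)$ has regular representations $\lambda_x$ on $\ell^2(G_x;\cL)$. The vector $\delta_x=1\in\cL_x$ gives the functional $\tau_x(f)=f(x)$.

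The set $X_0=X\setminus s(\overline X\setminus X)$ is invariant and comeagre, and $f|_{X_0}$ is continuous for each $f\in\Cc(G)$. Let $A$ be the Hausdorff completion of $\Cc(G)$ in the seminorm $\sup_{x\in X_0}\|\lambda_x(\cdot)\|$. This is the essential $C^*$-algebra $C^*_{\rm ess}(G;\cL)$ of \cite[Section~7]{KM}, and it is $C^*_r(G;\cL)$ when $G$ is Hausdorff. A section supported in a bisection has its supremum norm in $A$. We denote the closure of $\Cc(H)$ in $A$ by $A_H$. In the Hausdorff case $A_H=C^*_r(H;\cL)$.

\subsection{Higher-rank graphs}\label{sub:graphs}
Let $\Lambda$ be a countable finitely aligned $k$-graph \cite{RSY} with degree map $d$. Write $S_\lambda$ for the generators of $C^*(\Lambda)$, and put $P_\lambda=S_\lambda S_\lambda^*$ and $\mathscr D=C^*(\{P_\lambda\})$. Let $X$ be the boundary path space, with shifts $\sigma^n$ defined on the paths of degree at least $n$. By \cite{FMY} and the gauge invariant uniqueness theorem,
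\[
G_\Lambda=\{(x,m-n,y)\mid \sigma^m(x)=\sigma^n(y)\}
\]
is a second countable Hausdorff \'etale groupoid with $C^*(\Lambda)=C^*_r(G_\Lambda)$ and $\mathscr D=C_0(X)$. Here $S_\alpha S_\beta^*$ is the characteristic function of the compact open bisection $Z(\alpha,\beta)=\{(\alpha y,d(\alpha)-d(\beta),\beta y)\}$. The twisted $k$-graph algebras of \cite{KPS1} come from twists over $G_\Lambda$.

The cylinders $Z(\lambda)=\{\lambda y\mid y\in X,\ r(y)=s(\lambda)\}$ are nonempty, compact and open. The sets $Z(\lambda)\setminus\bigcup_{\mu\in F}Z(\lambda\mu)$, with $F$ finite, form a basis. If such a set is nonempty, then $F$ is not exhaustive, so the set contains some $Z(\lambda\nu)$. Thus \emph{every nonempty open subset of $X$ contains a cylinder}.

A pair $(\alpha,\beta)$ with $s(\alpha)=s(\beta)$ is \emph{cycline} if $\alpha y=\beta y$ for all $y\in Z(s(\alpha))$. The corresponding elements $S_\alpha S_\beta^*$ generate $\mathscr M$.

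\subsection{States}
A state of $A$ \emph{lies over} $x\in X$ if its restriction to $C_0(X)$ is evaluation at $x$. Let $\mathcal S$ be the set of all such states, with the $w^*$-topology. The states over a compact subset of $X$ form a compact set. So the natural map $\mathcal S\to X$ is continuous and proper, and $\mathcal S$ is a locally compact Polish space. The next lemma collects standard facts; compare \cite[Section~1]{CN}.

\begin{lem}\label{lem:states}
\begin{enumerate}
\item If $\phi$ lies over $x$, there are unique linear functionals $\phi_g$ on $\cL_g$, $g\in G^x_x$, such that $\phi(f)=\sum_g\phi_g(f(g))$ for $f\in\Cc(G)$. They have norm at most $1$.
\item Let $\phi$ lie over $s(\gamma)$, and let $n\in C_c(U;\cL)$, for an open bisection $U$, satisfy $|n(\gamma)|=1$. Then $\gamma\phi=\phi(n^*\cdot n)$ is a state over $r(\gamma)$ that does not depend on $n$. It vanishes on every ideal on which $\phi$ vanishes.
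\item Let $S\subset X_0$. If $S$ is dense, then $\{\tau_x\}_{x\in S}$ is jointly faithful on $A$. If $[S]$ is dense, then no nonzero ideal is annihilated by all these states.
\item Let $H$ be an open subgroupoid, let $J$ be an ideal with $J\cap A_H=0$, and let $x\in X_0\cap H$. Then some $\phi$ over $x$ satisfies $\phi(J)=0$ and $\phi_g=0$ for all $g\ne x$ in $H\cap G^x_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h\in C_c(X)$ satisfy $0\le h\le1=h(x)$. If $\phi$ lies over $x$, the Cauchy--Schwarz inequality gives $\phi(a)=\phi(ha)=\phi(ah)$. Let $n\in C_c(U;\cL)$ for an open bisection $U$, and let the support of $h$ shrink to $x$. Then $\|hnh\|$ tends to $|n(g)|$ if $U\cap G^x_x=\{g\}$, and to $0$ if $U\cap G^x_x=\emptyset$. As two open bisections through $g$ agree near $g$, this gives (1). In (2), two choices $n,n'$ satisfy $\|(n-zn')h\|\to0$ for some $z\in\T$, and the other assertions are immediate.

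For (3), note that $x\mapsto\tau_x(a)$ is continuous on $X_0$, and that $\tau_{r(\gamma)}(a^*a)=\|\lambda_{s(\gamma)}(a)e\|^2$ for a unit vector $e\in\cL_\gamma$. This proves the first assertion. The second follows because $\gamma\tau_{s(\gamma)}=\tau_{r(\gamma)}$.

For (4), regard $A_H$ as a subalgebra of $A/J$, extend the state $\tau_x|_{A_H}$ to $A/J$, and pull it back to $A$. The result lies over $x$. Evaluating it on sections supported in a bisection $U\subset H$ through $g$ gives $\phi_g=0$.
\end{proof}

For $\gamma\in G_x$ and $g\in G^x_x$, define $\Ad_\gamma:\cL_g\to\cL_{\gamma g\gamma^{-1}}$ by $\Ad_\gamma(w)=ewe^*$, where $e\in\cL_\gamma$ is any unit vector. Then
\begin{equation}\label{eq:Ad}
(\gamma\phi)_{\gamma g\gamma^{-1}}\circ\Ad_\gamma=\phi_g .
\end{equation}

\section{Abstract uniqueness}

The goal of this section is a uniqueness theorem in which each isotropy group is replaced by an amenable subgroup. We begin with a single discrete group $\Gamma$.

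The Furstenberg boundary $\partial_F\Gamma$ is a compact $\Gamma$-space on which the orbit closure of every probability measure contains every point mass. The stabilizers $\Gamma_z$ are amenable, the fixed set of each element is clopen, and the action is free if and only if $\Gamma$ is $C^*$-simple \cite{KK,BKKO}. We call the $\Gamma_z$ the \emph{Furstenberg subgroups}. Since $z\mapsto\Gamma_z\in\{0,1\}^\Gamma$ is continuous, they form a compact set $\cF(\Gamma)$ on which conjugation is minimal; see \cite{LBMB}. Part (1) below is the key step. Parts (2) and (3) are essentially contained in \cite{KS} and \cite{LBMB}.

\begin{lem}\label{lem:group}
Let $L\in\cF(\Gamma)$.
\begin{enumerate}
\item Let $C^*_r(\Gamma,\omega)$ be a twisted reduced group algebra, with canonical unitaries $u_g$ and trace $\tau$. If a state $\phi$ satisfies $\phi(u_g)=0$ for all $g\in L\setminus\{e\}$, then $\tau$ is a $w^*$-limit of states $\phi(u_t^*\cdot u_t)$, $t\in\Gamma$.
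\item If $L\neq\{e\}$, the regular representation is not weakly contained in the quasi-regular representation $\lambda_{\Gamma/L}$.
\item A finite set $F\subset\Gamma$ lies in a Furstenberg subgroup if and only if there are an amenable subgroup $L'$ and a finite set $S\subset\Gamma$ such that each conjugate of $L'$ contains $sFs^{-1}$ for some $s\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $L=\Gamma_z$. Let $f\in C(\partial_F\Gamma)$ act on $\ell^2(\Gamma)$ and on $\ell^2(\Gamma/L)$ as multiplication by $t\mapsto f(tz)$.

(1) Extend $\phi$ to a state of $B(\ell^2(\Gamma))$, and let $\mu$ be the measure it defines on $\partial_F\Gamma$. Choose a net with $t_i(\frac12\mu+\frac12\delta_z)\to\delta_z$. Since $\delta_z$ is extreme, both $t_i\mu\to\delta_z$ and $t_iz\to z$. Let $\psi$ be a cluster point of $\phi(u_{t_i}^*\cdot u_{t_i})$, so that $\psi(f)=f(z)$. If $g\notin L$, there is $f$ with $0\le f\le 1=f(z)$ and $fu_gf=0$, whence $\psi(u_g)=0$. If $g\in L\setminus\{e\}$, then $g$ eventually fixes $t_iz$. So eventually $t_i^{-1}gt_i\in L\setminus\{e\}$, and again $\psi(u_g)=0$.

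(2) Otherwise some state $\psi$ of $B(\ell^2(\Gamma/L))$ vanishes on $\lambda_{\Gamma/L}(g)$ for all $g\ne e$. Replacing it by a limit of conjugates, we may assume that $\psi(f)=f(z)$ on $C(\partial_F\Gamma)$. Take $g\in L\setminus\{e\}$, and let $f$ be the characteristic function of its fixed set. Then $\lambda_{\Gamma/L}(g)f=f$, so $\psi(\lambda_{\Gamma/L}(g))=1$, a contradiction.

(3) If $F$ fixes a point, then finitely many translates of its fixed set cover $\partial_F\Gamma$, and we can take $L'=L$. Conversely, an amenable $L'$ fixes a probability measure $\mu$ on $\partial_F\Gamma$. Choose $t_i\mu\to\delta_z$. Along a subnet, a single set $sFs^{-1}$ lies in every $t_iL't_i^{-1}$. It fixes each $t_i\mu$, hence $z$. So $F$ fixes $s^{-1}z$.
\end{proof}

\begin{cor}
For every discrete group $\Gamma$, every $2$-cocycle $\omega$ and every $L\in\cF(\Gamma)$, the subalgebra $C^*_r(L,\omega)$ detects ideals in $C^*_r(\Gamma,\omega)$.
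\end{cor}

\begin{proof}
If $J\cap C^*_r(L,\omega)=0$, the trace of $C^*_r(L,\omega)$ extends to a state that annihilates $J$. By Lemma~\ref{lem:group}(1), the faithful trace $\tau$ annihilates $J$.
\end{proof}

We return to $G$. For $x\in X_0$, restricting $\lambda_x$ to $\ell^2(I_x;\cL)$ gives a $*$-homomorphism of $A_I$ onto the twisted reduced group algebra $C^*_r(I_x;\cL)$. Let $\|a\|_x$ be the norm of the image of $a$. Its square is the supremum of $\tau_x(b^*a^*ab)/\tau_x(b^*b)$ over those $b\in A_I$ with $\tau_x(b^*b)>0$, so it is lower semicontinuous on $X_0$. Also $A_I$ is separable, and the isotropy is closed, so that its boundary is nowhere dense. The following choice is therefore possible.

\begin{defn}
Fix an invariant dense $G_\delta$ set $\fT\subset X_0$ such that $G^x_x=I_x$ for all $x\in\fT$, and such that $x\mapsto\|a\|_x$ is continuous on $\fT$ for all $a\in A_I$. Its points are called \emph{regular}.
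\end{defn}

\begin{thm}\label{thm:abstract}
Let $H$ be an open subgroupoid of $G$, and let $S$ be the set of regular points $x$ such that $H$ contains a Furstenberg subgroup of $G^x_x$. If $[S]$ is dense in $X$, then $A_H$ detects ideals in $A$.
\end{thm}

\begin{proof}
Suppose $J\cap A_H=0$. Fix $x\in S$, and take $\phi$ as in Lemma~\ref{lem:states}(4). By Lemma~\ref{lem:states}(3), $\|a\|=\sup_{y\in\fT}\|a\|_y$ on $A_I$. So for $f\in\Cc(I)$ and $h\in C_c(X)$ with $0\le h\le1=h(x)$,
\[
|\phi(f)|=|\phi(hf)|\le\sup_{y\in\fT}h(y)\|f\|_y .
\]
Shrinking the support of $h$ gives $|\phi(f)|\le\|f\|_x$. Hence the $\phi_g$ define a state of $C^*_r(G^x_x;\cL)$, to which Lemma~\ref{lem:group}(1) applies. By \eqref{eq:Ad} and Lemma~\ref{lem:states}(1), there are $t_i\in G^x_x$ with $t_i\phi\to\tau_x$. Thus $\tau_x(J)=0$ for every $x\in S$, and $J=0$ by Lemma~\ref{lem:states}(3).
\end{proof}

\section{The amenable bundle}

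To apply Theorem~\ref{thm:abstract} we must assemble Furstenberg subgroups into an open set. Cover $I$ by open bisections $U_1,U_2,\ldots\subset I$. Let $g_n(x)$ be the element of $U_n$ over $x$ if there is one, and let $g_n(x)=x$ otherwise. Each group relation among the $g_n(x)$ holds on a Borel subset of $X$.

\begin{lem}\label{lem:select}
One can choose $L_x\in\cF(I_x)$, $x\in X$, so that each set $\{x\mid g_n(x)\in L_x\}$ has the Baire property.
\end{lem}

\begin{proof}
For a finite set $F$ of indices, let $B_F$ be the set of $x$ for which $\{g_n(x)\}_{n\in F}$ lies in a Furstenberg subgroup of $I_x$. Encode a subset $L'\subset I_x$ by $\{n\mid g_n(x)\in L'\}\in\{0,1\}^\N$. Consider the conditions that $L'$ is a subgroup, that it satisfies F\o lner's condition, and that it has the property in Lemma~\ref{lem:group}(3) for some $S$. They involve only countable quantifiers, so they define a Borel subset of $X\times\{0,1\}^\N$. Its projection is $B_F$, which is therefore analytic.

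Recursively, say that $n$ is \emph{accepted at $x$} if $x\in B_{F\cup\{n\}}$, where $F$ is the set of smaller indices accepted at $x$. The set of such $x$ is a finite Boolean combination of analytic sets. Since $\cF(I_x)$ is compact, some $L_x\in\cF(I_x)$ contains $g_n(x)$ for every accepted $n$. Conversely, if $g_n(x)\in L_x$, then $n$ is accepted by definition.
\end{proof}

\begin{thm}\label{thm:amenable}
Every second countable \'etale groupoid $G$ has an open subgroupoid $H$, with $X\subset H\subset I$, such that:
\begin{enumerate}
\item for a comeagre set of $x$, the group $H_x$ is a Furstenberg subgroup of $G^x_x$, and in particular is amenable;
\item for every twist $\cL$, a $*$-homomorphism on $C^*_{\rm ess}(G;\cL)$ is injective if and only if it is injective on $A_H$.
\end{enumerate}
\end{thm}

\begin{proof}
Take a comeagre set $T$ on which $G^x_x=I_x$ and in which all the sets of Lemma~\ref{lem:select} are relatively clopen. Consider the open bisections $U\subset I$ such that $U\cap I_x\subset L_x$ for all $x\in T$. They include $X$ and are closed under products and inverses, so their union $H$ is an open subgroupoid. If $x\in T$ and $g\in L_x\cap U_n$, then a small neighbourhood of $g$ in $U_n$ is one of these bisections. Hence $H_x=L_x$ for $x\in T$, which is (1). For any twist the set $T\cap\fT$ is dense, so Theorem~\ref{thm:abstract} gives (2).
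\end{proof}

\begin{rmk}
Suppose that $G$ has a continuous homomorphism into a discrete group that is injective on each $I_x$, as the groupoid of any partial action does. Then every $H_x$ is amenable, because a finitely generated subgroup of $H_x$ embeds in $H_y$ for all $y$ near $x$.
\end{rmk}

The next result shows that $H$ is generically trivial whenever the unit space has property (2). Compare the criteria of \cite{KKLRU}, \cite[Section~4]{CN} and \cite{Bol}.

\begin{prop}\label{prop:diag}
The following are equivalent:
\begin{enumerate}
\item $C_0(X)$ detects ideals in the untwisted algebra $C^*_{\rm ess}(G)$;
\item $G^x_x$ is $C^*$-simple for a comeagre set of $x$;
\item $C_0(X)$ detects ideals in $C^*_{\rm ess}(G;\cL)$ for every twist $\cL$.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem~\ref{thm:abstract} with $H=X$ gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is trivial. Suppose that (2) fails, and take the trivial twist. For $x\in\fT$ let $\kappa_x$ be the representation of $\Cc(G)$ on $\ell^2(G_x/L_x)$. It is cyclic, with vector state $f\mapsto\sum_{g\in L_x}f(g)$. F\o lner sets in $L_x$ exhibit this state as a limit of vector states of $\lambda_x$, so $\kappa_x$ extends to $A$.

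For $a\in A_I$ let $\|a\|'_x$ be the norm of $a$ on $\ell^2(I_x/L_x)$. It is unchanged if $L_x$ is replaced by another $L\in\cF(I_x)$, because the norm is a lower semicontinuous invariant function of $L$, and $\cF(I_x)$ is minimal. By Lemma~\ref{lem:select}, $x\mapsto\|a\|'_x$ is Baire measurable. So all these functions are continuous on some invariant dense $G_\delta$ set $T\subset\fT$.

The representation $\kappa=\bigoplus_{x\in T}\kappa_x$ is injective on $C_0(X)$. Decomposing $G_x/L_x$ according to ranges shows that $\|\kappa(a)\|=\sup_{y\in T}\|a\|'_y$ on $A_I$. Since (2) fails, $L_x$ is nontrivial for some $x\in T$. Lemma~\ref{lem:group}(2) gives $f\in\Cc(I)$ with $\|f\|'_x<\|f\|_x$. If $0\le h\le1=h(x)$ and $h$ has small support, then $\|\kappa(hf)\|<\|f\|_x\le\|hf\|$. So $\kappa$ is not injective.
\end{proof}

We now show that the exceptional set in Theorem~\ref{thm:amenable} is unavoidable. The groups below are variants of the locally-nilpotent-by-cyclic groups of \cite{OOS}, constructed by means of Magnus power series.

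\begin{ex}\label{ex:free}
\emph{There is a second countable Hausdorff \'etale group bundle $G$ over a compact space such that every open subgroupoid $H$ for which $C^*_r(H)$ detects ideals in $C^*_r(G)$ contains a nonabelian free group.}

Let $X$ be the space of nondecreasing sequences $c=(c_0,c_1,\dots)$ in the compact space $\{1,2,\dots,\infty\}$. Call $c$ \emph{finite} if all its entries are finite. The finite sequences are dense, and so are the others.

Let $Q$ be a finitely generated group with a left invariant word metric. Consider formal power series over $\Z$ in noncommuting variables $t_q$, $q\in Q$. Declare a monomial to be zero if, for some $j$, it has a block of more than $c_j$ consecutive letters whose indices form a set of diameter $j$. Let $B_c(Q)$ be the group generated by the units $1+t_q\neq1$ of the resulting ring. Looking at terms of lowest degree shows that it is torsion free. If $c$ is finite, then any finitely many $t_q$ generate a nilpotent ring, so $B_c(Q)$ is locally nilpotent. The group $Q$ acts by translating indices. Put
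\[
Q_0(c)=\Z=\langle a_0\rangle,\qquad Q_{i+1}(c)=B_c(Q_i(c))\rtimes Q_i(c),\qquad a_{i+1}=1+t_e,
\]
where $Q_i(c)$ carries the word metric of $a_0,\dots,a_i$. The union $G_c$ of the $Q_i(c)$ is torsion free, has retractions $\rho_i:G_c\to Q_i(c)$, and is amenable when $c$ is finite.

\emph{Step 1: each word in the $a_i$ is trivial on a clopen set of $c$.} We use induction on the largest index $i+1$ that occurs. The word is freely equal to $(\prod_jv_ja_{i+1}^{\pm1}v_j^{-1})v$, where $v$ and the $v_j$ are words in $a_0,\dots,a_i$. By induction, the triviality of $v$ and the distances between the $v_j$ are locally constant in $c$. So locally the product in parentheses is represented by a fixed power series, in variables indexed by a fixed finite metric space $E$. Survival of a given monomial is an open condition, so nontriviality is open. If the product is trivial at $c$, it remains so for nearby $c'$ with $c'_j\le c_j$ for all $j\le\operatorname{diam}E$, and these form a neighbourhood of $c$.

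It follows that $G=\bigsqcup_cG_c$, with the quotient topology from $X\times\mathbb F_\infty$, is a Hausdorff \'etale group bundle. Suppose that $C^*_r(H)$ detects ideals.

\emph{Step 2: the open set $V_i$ of those $c$ for which $H_c$ contains a nontrivial element of $\ker\rho_i$ is dense.} Suppose that a nonempty open set $V$ misses $V_i$. For finite $c\notin V$ let $\pi_c=\lambda_c$. For finite $c\in V$ let $\pi_c$ be the regular representation of $Q_i(c)$ composed with $\rho_i$; it extends to $C^*_r(G)$ because $G_c$ is amenable. In both cases the vector state at the identity agrees with $\tau_c$ on $C^*_r(H)$. So $\bigoplus\pi_c$ is injective on $C^*_r(H)$. But it annihilates $h(a_{i+1}-1)$ for every $h\in C_c(V)$, a contradiction.

\emph{Step 3.} By the Baire Category Theorem there is $c\in\bigcap_iV_i$. Choose a nontrivial $g\in H_c$, say $g\in Q_i(c)$, and then a nontrivial $g'\in H_c\cap\ker\rho_i$. Let $l\ge i$ be the largest index with $\rho_l(g')=1$. Then $b=\rho_{l+1}(g')$ is a nontrivial element of $B_c(Q_l(c))$. Once words for $g$ and $g'$ are fixed, these properties persist near $c$, since $H$ is open. So we may move $c$ and assume that $c_j=\infty$ for all $j\geq j_0$, where $j_0\geq1$.

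The element $b$ involves only the variables indexed by a finite set $E$. As $g$ has infinite order, $\operatorname{dist}(E,g^nE)\ge j_0$ for some $n$. Put $b'=g^nbg^{-n}$. A product of surviving monomials taken alternately from the alphabets $E$ and $g^nE$ survives. A nonempty reduced word in $b,b'$ has the form $(1+u_1)\cdots(1+u_m)$, where the $u_j$ are nonzero series without constant term, alternately in the two alphabets. Its monomials with $m$ alternating blocks add up to $u_1\cdots u_m\ne0$. Hence $b$ and $b'$ generate a free subgroup of rank two in $\rho_{l+1}(H_c)$, and this subgroup lifts to $H_c$.
\end{ex}

\section{The central subgroupoid}

When the isotropy is abelian, Theorem~\ref{thm:amenable} discards nothing, and a different reduction is needed. In this section we assume that there is a countable discrete abelian group $\Delta$ and a continuous homomorphism
\[
d:G\to\Delta\quad\text{that is injective on each }I_x .
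\]
This holds for $G_\Lambda$ and for all Deaconu--Renault groupoids. Write $(x,p)$ for the element of $I_x$ of degree $p$, when it exists. This identifies $I$ with an open subset of $X\times\Delta$, and $\gamma(s(\gamma),p)\gamma^{-1}=(r(\gamma),p)$.

\begin{defn}\label{def:central}
An element $p\in\Delta$ is \emph{central over} an invariant open set $V$ if $V\times\{p\}\subset I$ and there is a Borel choice of unit vectors $w(x)\in\cL_{(x,p)}$, on an invariant comeagre Borel subset of $V$, such that
\[
\Ad_\gamma w(s(\gamma))=w(r(\gamma)).
\]
The \emph{central subgroupoid} $\cZ$ is the union of all such sets $V\times\{p\}$.
\end{defn}

Taking products and adjoints of sections shows that $\cZ$ is an open subgroupoid with $X\subset\cZ\subset I$, and it is invariant under conjugation. For the trivial twist $\cZ=I$. For an open subgroupoid $H$ and a finite set $F\subset\Delta$, define the open set
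\[
X(H,F)=\{x\in X\mid (x,p)\in H\cap I\text{ for all }p\in F\cup\{0\}\}.
\]

\begin{thm}\label{thm:iff}
Let $H$ be an open subgroupoid of $G$. Then $A_H$ detects ideals in $A=C^*_{\rm ess}(G;\cL)$ if and only if
\begin{equation}\label{eq:crit}
X(\cZ,F)\subset\overline{[X(H,F)]}\qquad\text{for every finite }F\subset\Delta .
\end{equation}
\end{thm}

\begin{proof}[Proof of sufficiency]
Assume \eqref{eq:crit}, and let $J\cap A_H=0$. Let $K$ be the set of states in $\mathcal S$ that annihilate $J$ and also $C_c(\cZ\cap d^{-1}(p);\cL)$ for every $p\neq0$. It is closed and invariant, and its fibres $K_x$ are compact and convex.

We first show that every $K_x$ is nonempty. By \eqref{eq:crit}, the countably many sets $X(\cZ,F)\setminus[X(H,F)]$ are nowhere dense. Take $x\in\fT$ outside them, and a finite set $F\subset d(\cZ_x)$. Some point of the orbit of $x$ lies in $X(H,F)$. Apply Lemma~\ref{lem:states}(4) there and translate back to $x$. This gives a state $\phi$ over $x$ with $\phi(J)=0$ and $\phi_{(x,p)}=0$ for $p\in F\setminus\{0\}$. By compactness, $K_x\ne\emptyset$. Since $K\to X$ is proper and has dense image, it is onto.

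Next we select a state from each fibre. Fix summable weights $\epsilon_p>0$, and for $\phi\in K_x$ put
\[
N(\phi)=\sum_{p\in d(I_x)}\epsilon_p\|\phi_{(x,p)}\|^2 .
\]
The norm in the $p$th term is the supremum of $|\phi(n)|$ over the unit ball of $C_c(I\cap d^{-1}(p);\cL)$, and this supremum is $0$ if $p\notin d(I_x)$. So $N$ is lower semicontinuous. It is invariant by \eqref{eq:Ad}. For $x\in\fT$, a state over $x$ is determined by the $\phi_{(x,p)}$. Hence $N$ is strictly convex on $K_x$ and has a unique minimizer $\phi^x$ there. Uniqueness gives $\gamma\phi^{s(\gamma)}=\phi^{r(\gamma)}$. By properness, $x\mapsto\min_{K_x}N$ is lower semicontinuous. So $\{\phi^x\mid x\in\fT\}$ is a Borel subset of $K$ that maps bijectively onto $\fT$, and therefore $x\mapsto\phi^x$ is Borel.

Fix $p\ne0$. Let $E$ be the invariant Borel set of those $x\in\fT$ for which $(x,p)\in I$ and $\phi^x_{(x,p)}\neq0$. For $x\in E$ let $w(x)\in\cL_{(x,p)}$ be the unique unit vector at which $\phi^x_{(x,p)}$ is positive. Then $w$ is Borel, and it is invariant by \eqref{eq:Ad}. Let $V$ be the largest open subset of $X(I,\{p\})$ in which $E$ is comeagre. It is invariant, and $w$ shows that $p$ is central over $V$. By the definition of $K$ we then have $E\cap V=\emptyset$. So $V$ is empty, which means that $E$ is meagre.

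This holds for every $p\neq0$, so $\phi^x=\tau_x$ for a comeagre set of $x$. Lemma~\ref{lem:states}(3) gives $J=0$.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that \eqref{eq:crit} fails for $F$. Then there is a nonempty invariant open set $V$, disjoint from $X(H,F)$, over which every element of $P=\langle F\rangle$ is central. Note that $\tau_x$ vanishes on $A_H$ when $x\notin H$. If $P=0$, then $V\cap H=\emptyset$. In that case $\bigoplus_{x\in\fT\setminus V}\lambda_x$ is injective on $A_H$ and annihilates $C_0(V)$, and we are done.

Otherwise write $P$ as a direct sum of cyclic groups with generators $p_1,\dots,p_l$. Choose sections $w_1,\dots,w_l$ for them as in Definition~\ref{def:central}. If $p_j$ has finite order $m$, then $w_j^m$ is an invariant Borel function into $\T$. After dividing $w_j$ by a Borel $m$th root of it, we have $w_j^m=1$. Choose an invariant set $V'\subset V\cap\fT$, comeagre in $V$, on which all the $w_j$ are defined and continuous. Invariance under $\gamma=(x,p_i)$ says that the $w_j(x)$ commute. So they extend to a homomorphism $P\ni p\mapsto w_p(x)\in\cL_{(x,p)}$.

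For $x\in V'$ define a unitary representation $W$ of $P$ on $\ell^2(G_x;\cL)$ by
\begin{equation}\label{eq:W}
(W_p\xi)(\gamma\,(x,p))=\xi(\gamma)w_p(x)=w_p(r(\gamma))\xi(\gamma).
\end{equation}
It commutes with $\lambda_x(A)$. We write $u\mapsto u(W)$ for the associated representation of $C(\widehat P)$, and regard elements of $P$ as functions on $\widehat P$. Put
\[
R=\frac1l\sum_{j=1}^l\re p_j\in C(\widehat P),\qquad t=1-\frac1{2l}.
\]
Let $\pi_x$ be the restriction of $\lambda_x$ to the spectral subspace of $R(W)$ for $[-1,t]$, and let
\[
\pi=\bigoplus_{x\in V'}\pi_x\ \oplus\bigoplus_{x\in\fT\setminus V}\lambda_x .
\]

\emph{The representation $\pi$ is injective on $A_H$.} By Lemma~\ref{lem:states}(3), it is enough to show that $\tau_x|_{A_H}$ is a vector state of $\pi_x$ for each $x\in V'\cap H$. Since $x\notin X(H,F)$, the subgroup $Q=\{p\in P\mid(x,p)\in H\}$ omits some $p_j$. Let $\mathbb E$ be the conditional expectation on $C(\widehat P)$ given by averaging over $Q^\perp$. It fixes the elements of $Q$ and annihilates those of $P\setminus Q$, so $\mathbb E(R)\le1-1/l$. Hence $g=(t-R)_+$ satisfies $\mathbb E(g)\ge1/(2l)$. The function $u=g/\mathbb E(g)$ is continuous and nonnegative, and $\mathbb E(u)=1$.

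The vector $\xi=u^{1/2}(W)\delta_x$ lies in the space of $\pi_x$. The section $u(W)\delta_x$ is supported in $\{x\}\times P$, and its restriction to $H$ is $\mathbb E(u)(W)\delta_x=\delta_x$. For $f\in\Cc(H)$ the section $\lambda_x(f)\delta_x=f|_{G_x}$ is supported in $H$. Therefore
\[
\langle\pi_x(f)\xi|\xi\rangle=\langle\lambda_x(f)\delta_x|u(W)\delta_x\rangle=\tau_x(f).
\]

\emph{The representation $\pi$ is not injective.} Fix $x_0\in V'$ and $0<\epsilon<(1-t)/2$. Since the $w_j$ are continuous on $V'$, we can find $h\in C_c(V)$ with $0\le h\le 1=h(x_0)$, and $n_j\in C_c(V\times\{p_j\};\cL)$, such that
\[
|n_j(y,p_j)-h(y)w_j(y)|\le\epsilon\qquad\text{for all }y\in V'.
\]
Put $b=\frac1l\sum_j\re n_j$. By \eqref{eq:W}, $\|\lambda_x(b)-\lambda_x(h)R(W)\|\le\epsilon$ for $x\in V'$. Also $\lambda_x(b)=0$ for $x\notin V$. Hence $\pi(b)\le t+\epsilon$. On the subspace $\ell^2(\{x_0\}\times P;\cL)$, however, $\lambda_{x_0}(h)$ is the identity and $W$ is the regular representation of $P$. So $1$ is in the spectrum of $\lambda_{x_0}(h)R(W)$, and the spectrum of $b$ contains a number that is at least $1-\epsilon>t+\epsilon$. Thus $(b-t-\epsilon)_+$ is a nonzero element of $\ker\pi$.
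\end{proof}

\begin{cor}\label{cor:smallest}
The subalgebra $A_{\cZ}$ detects ideals. If $H\cap I$ is invariant under conjugation, then $A_H$ detects ideals if and only if $H\cap\cZ$ is dense in $\cZ$. In particular, $C_0(X)$ detects ideals if and only if $\cZ=X$.
\end{cor}

\begin{proof}
In this case the sets $X(H,F)$ are invariant. Since finite intersections of dense open sets are dense, \eqref{eq:crit} reduces to the case $F=\{p\}$. It then says that $H$ is dense in each of the clopen subsets $\cZ\cap d^{-1}(p)$ of $\cZ$.
\end{proof}

\begin{ex}\label{ex:twist}
Let $E$ be an aperiodic row-finite $1$-graph with no sources, and let $\Lambda=E\times\N$. Then $G_\Lambda=G_E\times\Z$ and $I=X\times\Z$. A labelling $\theta$ of the edges by elements of $\T$ extends to a homomorphism on $G_E$. Twist $G_\Lambda$ by the cocycle $((\gamma,p),(\gamma',p'))\mapsto\theta(\gamma)^{p'}$; compare \cite{KPS2}. Then $A_I=C_0(X\times\T)$, and the equation in Definition~\ref{def:central} becomes $w(ex)=\theta(e)^pw(x)$.

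(1) Let $E$ have one vertex and two loops, both labelled $\zeta$. Given $\epsilon>0$, a Borel solution is generically within $\epsilon$ of a constant on some cylinder, and hence, by the equation, on all of $X$. So it is generically constant, and $\cZ=X\times\{p\mid\zeta^p=1\}$. Thus $A_{\cZ}$ can be much smaller than the centre of $A_I$.

(2) Let $E$ have vertices $1,2,\dots$, a loop $\ell_n$ at $n$ labelled $1$, and two edges $e_n,f_n$ with range $n$ and source $n+1$, labelled $1$ and $\exp(i2^{-n})$. Let $w(x)$ be the product of the labels along $x$. Its powers show that $\cZ=I$, so $\mathscr D$ does not detect ideals.

Nevertheless each corner $P_nAP_n$ has trivial centre. Indeed, a central element is a continuous section supported in $I$, and its coefficients $a_p\in C(Z(n))$ are such that $a_p\overline w^{\,p}$ is invariant. A path that passes through infinitely many vertices has dense orbit and is a point of continuity of $w$. So $a_p=z_pw^p$ on all such paths, for a constant $z_p$. Comparing $\ell_n^je_ny$ with $\ell_n^jf_ny$ as $j\to\infty$ gives $z_p=0$ for $p\ne0$. The same argument shows that ``Borel'' cannot be replaced by ``continuous on $V$'' in Definition~\ref{def:central}.
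\end{ex}

\begin{rmk}
Without a degree map there may be no smallest normal subgroupoid that detects ideals. Let $\Gamma=B\rtimes\Z$ be the lamplighter group, with $B=(\Z/2)[t^{\pm1}]$. The full shift is topologically free and transitive, so a nonzero ideal of $C^*(\Gamma)$ contains $C_0(O)$ for a dense open set $O\subset\widehat B$. Finitely many translates of $O$ always intersect. So the ideal meets $C^*(B')$ for every subgroup $B'$ of finite index in $B$. This includes the normal subgroups $(1+t)^mB$, whose intersection is trivial, although $C^*(\Gamma)$ is not simple.
\end{rmk}

\section{The uniqueness theorem for higher-rank graphs}

We now make Theorem~\ref{thm:iff} explicit for a finitely aligned $k$-graph $\Lambda$ and the trivial twist, so that $\cZ=I$. For $p\in\Z^k$ let $p_+$ and $p_-$ be its positive and negative parts, and let $|p|=p_++p_-$.

\begin{defn}
An element $p\in\Z^k$ is a \emph{period} of a vertex $v$ if $\sigma^{p_+}$ and $\sigma^{p_-}$ are defined and equal on $Z(v)$. The vertex $v$ is \emph{stable} if it has linearly independent periods $p_1,\dots,p_l$, with $0\le l\le k$, such that the group $\Per(v)$ they generate contains every period of $s(\lambda)$ for every $\lambda\in v\Lambda$.
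\end{defn}

If $\sigma^m(x)=\sigma^n(x)$, then $x$ has infinite degree in every coordinate in which $m$ and $n$ differ. So we may apply $\sigma^{d(\lambda)}$ to the equation $\sigma^{p_+}(\lambda y)=\sigma^{p_-}(\lambda y)$, and a period of $r(\lambda)$ is also a period of $s(\lambda)$. In particular, if $r(\lambda)$ is stable then so is $s(\lambda)$, with the same $p_1,\dots,p_l$.

Let $p$ be a period of $v$. The cylinders $Z(\alpha)$, $\alpha\in v\Lambda^{|p|}$, partition the compact set $Z(v)$, so there are finitely many of them. Put $\alpha'=\alpha(0,p_-)\,\alpha(p_+,|p|)$. The equation $\sigma^{p_+}(\alpha y)=\sigma^{p_-}(\alpha y)$ shows that $\alpha'$ is a path and that $\alpha y=\alpha'y$. Thus $(\alpha,\alpha')$ is cycline, and $d(\alpha)-d(\alpha')=p$. Therefore
\[
U_{v,p}=\sum_{\alpha\in v\Lambda^{|p|}}S_\alpha S_{\alpha'}^*\in\mathscr M
\]
is the characteristic function of $Z(v)\times\{p\}\subset I$. Since $\gamma(s(\gamma),p)=(r(\gamma),p)\gamma$, it is a central unitary of $P_vC^*(\Lambda)P_v$, and
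\begin{equation}\label{eq:U}
U_{v,p}S_\lambda=S_\lambda U_{s(\lambda),p}\qquad\text{for }\lambda\in v\Lambda .
\end{equation}

\begin{lem}\label{lem:stable}
\begin{enumerate}
\item If $v$ is stable, then $d(I_x)=\Per(v)$ for all $x\in[Z(v)]$.
\item Every nonempty open subset of $X$ contains a cylinder $Z(\lambda)$ with $s(\lambda)$ stable.
\item For an open subgroupoid $H\subset G_\Lambda$, the algebra $A_H$ detects ideals if and only if for each stable vertex $v$ there is $x\in[Z(v)]$ with $\{x\}\times\Per(v)\subset H$.
\end{enumerate}
\end{lem}

\begin{proof}
We first claim that if $F\subset d(I_x)$ is finite, then every neighbourhood of $x$ contains a cylinder $Z(\lambda)$ such that $F$ consists of periods of $s(\lambda)$. Since $I$ is open, for each $p\in F$ there are $m,n$ with $m-n=p$ and $\sigma^m=\sigma^n$ near $x$. By Subsection~\ref{sub:graphs}, the neighbourhood contains a cylinder $Z(\lambda)$ on which all these equations hold. Replacing $\lambda$ by a longer initial segment of a path in $Z(\lambda)$, we may assume that $d(\lambda)$ dominates every such $m$ and $n$. Applying $\sigma^{d(\lambda)-m\wedge n}$ to $\sigma^m(\lambda y)=\sigma^n(\lambda y)$ gives $\sigma^{p_+}(y)=\sigma^{p_-}(y)$, as claimed.

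(1) As $d(I_x)$ is constant on orbits, we may assume that $x\in Z(v)$. We have seen that the periods of $v$ lie in $d(I_x)$. The claim gives the other inclusion.

(2) Let $O$ be nonempty and open. Subgroups of $\Z^k$ satisfy the ascending chain condition, so we can choose $x\in O$ with $d(I_x)$ maximal. Apply the claim to a basis $F$ of $d(I_x)$ to get $Z(\lambda)\subset O$. Let $q$ be a period of $s(\lambda\mu)$, and let $y\in Z(\lambda\mu)$. Then $d(I_y)$ contains $F$ and $q$, so $q\in\langle F\rangle$ by maximality. Hence $s(\lambda)$ is stable.

(3) If \eqref{eq:crit} holds, apply it to a basis $F$ of $\Per(v)$. Then $[X(H,F)]$ meets $Z(v)$, which gives the required $x$. Conversely, assume the stated condition, and let $O\subset X(I,F)$ be nonempty and open. Choose $Z(\lambda)\subset O$ with $v=s(\lambda)$ stable. By (1), $F\subset\Per(v)$. So $X(H,F)$ meets $[Z(v)]=[Z(\lambda)]$, and $[X(H,F)]$ meets $O$. This is \eqref{eq:crit}.
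\end{proof}

\begin{thm}\label{thm:main}
Let $\Lambda$ be a finitely aligned $k$-graph.
\begin{enumerate}[{\rm I.}]
\item For a $*$-homomorphism $\pi:C^*(\Lambda)\to B$ the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $\pi$ is injective.
\item $\pi$ is injective on the centre of $P_vC^*(\Lambda)P_v$ for every vertex $v$.
\item For every stable vertex $v$, the projection $\pi(P_v)$ is nonzero, and the commuting unitaries $\pi(U_{v,p_1}),\dots,\pi(U_{v,p_l})$ of $\pi(P_v)B\pi(P_v)$ have joint spectrum $\T^l$.
\end{enumerate}
\item Let $\mathscr C$ be a set of cycline pairs. The algebra generated by $\mathscr D$ and $\{S_\alpha S_\beta^*\mid(\alpha,\beta)\in\mathscr C\}$ detects ideals in $C^*(\Lambda)$ if and only if, for every stable vertex $v$, there is a boundary path $x\in[Z(v)]$ such that
\[
\{d(\alpha)-d(\beta)\mid(\alpha,\beta)\in\mathscr C,\ x\in Z(\alpha)\}\quad\text{generates }\Per(v).
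\]
\end{enumerate}
\end{thm}

\begin{proof}
I. For stable $v$ let $\mathscr Z_v=C^*(P_v,U_{v,p_1},\dots,U_{v,p_l})$. This is the closed span of the characteristic functions of the sets $Z(v)\times\{p\}$, $p\in\Per(v)$, so it does not depend on the choice of the $p_j$. For $x\in Z(v)$ the state $\tau_x$ gives the canonical trace of $\Per(v)$, so $\mathscr Z_v\cong C(\T^l)$. Condition (c) says that $\pi$ is injective on each $\mathscr Z_v$. Hence (a)$\Rightarrow$(b)$\Rightarrow$(c).

Assume (c). Let $H$ be the union of the sets $Z(v)\times\Per(v)$ over the stable vertices. Then $A_H=\bigoplus_vC(Z(v))\otimes\mathscr Z_v$, and this algebra detects ideals by Lemma~\ref{lem:stable}(3). Every nonempty open subset of $Z(v)\times\T^l$ contains the product of a cylinder and a nonempty open set. So if $\pi$ is not injective, its kernel contains $P_\lambda\, g(U_{v,p_1},\dots,U_{v,p_l})$ for some stable $v$, some $\lambda\in v\Lambda$ and some nonzero $g\in C(\T^l)$. Conjugating by $S_\lambda$ and using \eqref{eq:U}, we find that the kernel contains $g(U_{s(\lambda),p_1},\dots,U_{s(\lambda),p_l})$. This is a nonzero element of $\mathscr Z_{s(\lambda)}$, contrary to (c).

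II. For a cycline pair we have $Z(\alpha,\beta)=Z(\alpha)\times\{d(\alpha)-d(\beta)\}$. Let $H\subset I$ be the open subgroupoid generated by $X$ and these sets, for $(\alpha,\beta)\in\mathscr C$. A partition of unity shows that the algebra in question is $A_H$. The displayed set generates $d(H_x)$, so the assertion follows from parts (1) and (3) of Lemma~\ref{lem:stable}.
\end{proof}

\begin{rmk}
Since $\mathscr Z_v\subset\mathscr M$, part I contains \cite[Theorem~7.10]{BNR} and \cite[Theorem~5.1]{Sta}. For a $k$-graph with one vertex it replaces $\mathscr M=C(X\times\T^l)$ by $C(\T^l)$. For $k=1$ the stable vertices with $l=1$ are those on cycles without entry, and (c) is Szyma\'nski's criterion \cite{Szy}. By Example~\ref{ex:twist}(2), the implication (b)$\Rightarrow$(a) fails for twisted $2$-graphs, where Theorem~\ref{thm:iff} takes its place.
\end{rmk}

\end{document}
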